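\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\gr}{\mathrm{gr}}

\begin{document}

\title[Fundamental groups of generic character varieties]{Fundamental groups of character varieties with prescribed local monodromy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this article, we study the fundamental group of the moduli space of $SL_n$-local systems on a punctured curve whose local monodromies lie in given conjugacy classes with generic eigenvalues.
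For semisimple classes we prove that it is trivial, in every rank and genus.
For classes with Jordan blocks we identify it with an explicit finite abelian group.
The latter result holds for all classes in genus at least two, and under a numerical condition on the spectral type in genus zero and one.
\end{abstract}

\maketitle

\section{Introduction}

The monodromy data of Fuchsian systems with fixed local monodromy form an algebraic variety, called a character variety.
Its topology has been studied intensively in the case where the eigenvalues are generic.
On the Riemann sphere, the question of whether it is non-empty is the Deligne--Simpson problem; see Kostov \cite{Kos} and Crawley-Boevey \cite{CB}.
Hausel, Letellier and Rodriguez-Villegas \cite{HLR} proved that it is connected for semisimple classes, and Letellier \cite{Let} extended this to arbitrary classes.
The irreducibility of tame character varieties is also the subject of the recent work \cite{Shu}.
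For semisimple classes, the Betti numbers were computed by Mellit \cite{Mel}.

Less is known about the fundamental group.
Boden and Yokogawa \cite{BY} proved simple connectedness in rank two, on the side of parabolic Higgs bundles.
Biswas, Lawton and Ramras \cite{BLR} computed the fundamental groups of character varieties of closed surfaces.
We have not found a determination for arbitrary rank and spectral type, nor any formula for classes with Jordan blocks.
The Betti numbers cannot give one, because the groups turn out to be finite.

Our first aim is to settle the semisimple case completely.
Our second aim is to describe how Jordan blocks create a fundamental group.
Let $g$ be the genus, $k$ the number of punctures, and $d_i$ the greatest common divisor of the sizes of all Jordan blocks at the $i$-th puncture.
We set
\begin{equation}\label{Eq:Pi}
	\Pi=\bigl(\Z/d_1\oplus\cdots\oplus\Z/d_k\bigr)\big/\Z\,(1,\ldots,1).
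\end{equation}
The results are summarized as follows, where $\Delta^*$ is an integer defined in Section \ref{Sec:Results}:
\[\begin{array}{|l|l|l|l|}\hline
	\text{Genus} & \text{Classes} & \pi_1 & \text{Proof} \\\hline
	g\geq0 & \text{semisimple} & \text{trivial} & \text{Sec. \ref{Sec:Semisimple}} \\
	g\geq2 & \text{arbitrary} & \Pi & \text{Sec. \ref{Sec:Jordan}} \\
	g=0,1 & \text{arbitrary, with }\Delta^*\geq3 & \Pi & \text{Sec. \ref{Sec:Jordan}} \\\hline
\end{array}\]

\begin{rem}
We do not determine the group for non-semisimple classes with $g\leq1$ and $\Delta^*<3$.
The formula \eqref{Eq:Pi} can fail there; see Section \ref{Sec:Examples}.
\end{rem}

\begin{rem}
The description of connections as an affine bundle over a space of parabolic bundles is classical; it underlies \cite{CB} and \cite{Soi}.
On the sphere, the required space of stable bundles may be empty.
We overcome this with Katz's middle convolution \cite{Kat}, in the form given in \cite{CBS,Yam}.
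The weights used in Appendix \ref{App:Codim} are the parabolic version of Schofield's canonical stability \cite{Sch}, and related dimension estimates appear in \cite{Soi}.
\end{rem}

The contents of the later sections are as follows.
Section \ref{Sec:Results} contains the statements and some examples.
Section \ref{Sec:Connections} recalls parabolic connections and constructs a simply connected open set of them.
Semisimple classes are treated in Section \ref{Sec:Semisimple}, and classes with Jordan blocks in Section \ref{Sec:Jordan}.
Appendix \ref{App:Codim} proves the codimension estimate used in both cases.

\section{List of results}\label{Sec:Results}

In this section, we fix the notation and state the theorems.
Throughout, $n\geq2$, $k\geq1$ and $g\geq0$.

\subsection{Character varieties}

Let $\cC_1,\ldots,\cC_k$ be conjugacy classes of $SL_n(\C)$.
We assume that they are {\it generic}: if $0<r<n$ and $r$ eigenvalues are chosen from each class, counted with multiplicity, then the product of these $rk$ numbers is not $1$.
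Let $Z$ be the variety of tuples
\begin{equation}\label{Eq:Tuple}
	A_1,B_1,\ldots,A_g,B_g\in SL_n(\C),\quad C_i\in\cC_i,\quad
	\prod_{h=1}^{g}[A_h,B_h]\prod_{i=1}^{k}C_i=1.
\end{equation}
Taking determinants on an invariant subspace shows that every such tuple is irreducible.
The group $PGL_n(\C)$ acts freely, and the character variety
\[
	\cM=Z/PGL_n(\C)
\]
is smooth.
Note that we use the classes themselves and not their closures.

\subsection{Spectral type and defect}\label{Sec:Type}

For each eigenvalue $\xi$ of $\cC_i$, take the conjugate of the partition formed by the Jordan blocks belonging to $\xi$.
We write its parts consecutively in decreasing order, and label each of them by $\xi$.
Doing this for all eigenvalues in some order, we obtain lists
\[
	(m_{i,1},\ldots,m_{i,l_i}),\quad (\xi_{i,1},\ldots,\xi_{i,l_i})\quad (i=1,\ldots,k).
\]
The collection $\bm=(m_{i,j})$ is the {\it spectral type}, and its {\it defect} is
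\[
	\Delta(\bm)=(2g-2)n+\sum_{i=1}^{k}\bigl(n-\max_j m_{i,j}\bigr).
\]
A pair $(i,j)$ with $1\leq j<l_i$ is called a {\it Jordan step} if $\xi_{i,j}=\xi_{i,j+1}$.
It is called a {\it square step} if, in addition, $m_{i,j}=m_{i,j+1}$.
For a set $S$ of Jordan steps, let $\bm_S$ be the type obtained by merging the parts $m_{i,j}$ and $m_{i,j+1}$ for all $(i,j)\in S$.
We set
\[
	\Delta^*=\min\bigl\{\Delta(\bm_S)\bigm| |S|\leq3\bigr\}.
\]

\subsection{Theorems}

\begin{thm}\label{Thm:Semisimple}
If the classes are generic and semisimple and $\cM$ is not empty, then $\cM$ is simply connected.
\end{thm}

\begin{thm}\label{Thm:Jordan}
If the classes are generic and $\Delta^*\geq3$, then $\cM$ is non-empty and connected, and $\pi_1(\cM)\cong\Pi$.
\end{thm}

The inequality $\Delta^*\geq3$ holds in each of the following cases:
\begin{enumerate}
\item $g\geq2$;
\item $(2g-2)n+\sum_i(n-a_i)\geq3$, where $a_i$ is the largest algebraic multiplicity of an eigenvalue of $\cC_i$;
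\item $\Delta(\bm)\geq3M+3$, where $M=\max_{i,j}m_{i,j}$.
\end{enumerate}
Indeed, $\Delta(\bm_S)\geq(2g-2)n$, a merged part never exceeds $a_i$, and three mergers lower the defect by at most $3M$.

Let $\cM_{GL}$ be the variety defined in the same way with $A_h,B_h\in GL_n(\C)$.
We have
\begin{equation}\label{Eq:GL}
	\cM_{GL}=\bigl(\cM\times(\C^*)^{2g}\bigr)/\Gamma,\quad \Gamma=\mu_n^{2g}.
\end{equation}
Classes of $GL_n(\C)$ whose determinants have product $1$ reduce to this setting after multiplication by scalars.

\begin{cor}
Under the hypotheses of either theorem, there is an exact sequence
\[
	1\to\Pi\to\pi_1(\cM_{GL})\to\Z^{2g}\to1.
\]
Moreover, every invertible regular function on $\cM$ is constant, and the torsion subgroup of $\mathrm{Pic}(\cM)$ is isomorphic to $\mathrm{Hom}(\Pi,\C^*)$.
\end{cor}

\begin{proof}
For semisimple classes $\Pi$ is trivial, so $\pi_1(\cM)\cong\Pi$ in both cases.
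By \eqref{Eq:GL}, the variety $\cM_{GL}$ is a fiber bundle over a torus with fiber $\cM$, which gives the sequence.
A non-constant morphism $\cM\to\C^*$ would map $\pi_1(\cM)$ onto a subgroup of finite index in $\Z$.
The last assertion then follows from the Kummer sequence.
\end{proof}

\subsection{Examples}\label{Sec:Examples}

Let $g=0$, $k=3$, and let $\mathcal{U}$ be the regular unipotent class.
For a primitive $n$-th root of unity $\zeta$, the classes $(\zeta\mathcal{U},\mathcal{U},\mathcal{U})$ are generic, and $\Pi=(\Z/n)^2$.
For $n\geq9$ we have $\Delta^*=n-6\geq3$, hence $\pi_1(\cM)\cong(\Z/n)^2$.
For $n=2$ the local system is hypergeometric and rigid, so $\cM$ is a point although $\Pi\neq0$.

\section{Parabolic connections}\label{Sec:Connections}

In this section, we recall the correspondence between local systems and logarithmic connections following \cite{CB,Del1}, and restrict it to stable bundles.

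We will use a standard fact repeatedly.
Removing a proper closed analytic subset from a connected complex manifold leaves a connected manifold whose fundamental group surjects onto the original one.
If the codimension is at least two, the map is an isomorphism.

\subsection{Flagged local systems}

Let $(\xi_{i,j},m_{i,j})$ be arbitrary lists with $m_{i,j}>0$, $\sum_jm_{i,j}=n$ and $\prod_j\xi_{i,j}^{m_{i,j}}=1$ for each $i$.
Repetitions among the $\xi_{i,j}$ are allowed in any position.
Let $\widetilde{\cC}_i$ be the variety of pairs consisting of a matrix $C$ and a flag
\[
	\C^n=F_0\supset F_1\supset\cdots\supset F_{l_i}=0,\quad
	\dim F_{j-1}/F_j=m_{i,j},\quad (C-\xi_{i,j})F_{j-1}\subset F_j.
\]
It is an affine bundle over a flag variety, so it is smooth and simply connected.
Its dimension is $n^2-\sum_jm_{i,j}^2$.
Replacing $\cC_i$ by $\widetilde{\cC}_i$ in \eqref{Eq:Tuple}, we obtain the variety $\widetilde{Z}$ of {\it flagged tuples}.
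We impose two conditions.
\begin{enumerate}
\item[(I)] Every flagged tuple is irreducible.
\item[(P)] If $e>1$ divides all $m_{i,j}$, then $\prod_{i,j}\xi_{i,j}^{m_{i,j}/e}\neq1$.
\end{enumerate}
Both hold for the lists attached to generic classes, and also for the merged lists of type $\bm_S$.

The product map in \eqref{Eq:Tuple} is a submersion at irreducible tuples, and $PGL_n(\C)$ acts freely and properly on them.
Hence $\widetilde{\cM}=\widetilde{Z}/PGL_n(\C)$ is a complex manifold, possibly empty, of dimension
\[
	2p=(2g-2)(n^2-1)+\sum_{i=1}^{k}\Bigl(n^2-\sum_jm_{i,j}^2\Bigr).
\]

Suppose that the lists come from the classes $\cC_i$ as in Section \ref{Sec:Type}.
At a Jordan step, $C-\xi_{i,j}$ induces a map $F_{j-1}/F_j\to F_j/F_{j+1}$.
The matrix $C$ lies in $\cC_i$ if and only if all these maps are surjective.
In that case the flag is determined by $C$, since $F_j$ is the image of $\prod_{j'\leq j}(C-\xi_{i,j'})$.
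Thus $\cC_i$ is open in $\widetilde{\cC}_i$, and $\cM$ is open in $\widetilde{\cM}$.
For semisimple classes, $\cM=\widetilde{\cM}$.

\subsection{Parabolic bundles}

Fix a smooth projective curve $X$ of genus $g$ and a reduced divisor $D=p_1+\cdots+p_k$.
Choose exponents $\theta_{i,j}$ with $\xi_{i,j}=\exp(-2\pi\sqrt{-1}\,\theta_{i,j})$, in such a way that $\theta_{i,j}=\theta_{i,j'}$ whenever $\xi_{i,j}=\xi_{i,j'}$.
The numbers $t_i=\sum_jm_{i,j}\theta_{i,j}$ are integers.
We set
\[
	L=\mathcal{O}_X\Bigl(-\sum_it_ip_i\Bigr),\quad d=\deg L.
\]
The exterior derivative is a logarithmic connection $\nabla_L$ on $L$ with residue $t_i$ at $p_i$.
The condition (P) says exactly that
\begin{equation}\label{Eq:Coprime}
	\text{$d$ and the $m_{i,j}$ have no common divisor greater than $1$.}
\end{equation}

A {\it parabolic bundle} $\cE$ of type $\bm$ is a vector bundle $E$ of rank $n$ with $\det E\cong L$, together with a flag $F_{i,\bullet}$ of type $(m_{i,j})_j$ in each fiber $E_{p_i}$.
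We write $\gr_{i,j}=F_{i,j-1}/F_{i,j}$, and denote by $\cP(\bm)$ the smooth moduli stack of these objects.
Let $\mathrm{PEnd}_0\,\cE$ be the sheaf of traceless endomorphisms preserving the flags, and $\mathrm{SEnd}_0\,\cE$ the subsheaf of those acting as zero on every $\gr_{i,j}$.
Serre duality gives
\begin{equation}\label{Eq:Serre}
	H^a\bigl(\mathrm{SEnd}_0\,\cE\otimes K_X(D)\bigr)\cong H^{1-a}(\mathrm{PEnd}_0\,\cE)^*\quad (a=0,1).
\end{equation}
We call $\cE$ {\it simple} if $H^0(\mathrm{PEnd}_0\,\cE)=0$.

Weights are real numbers $w_{i,1}<\cdots<w_{i,l_i}<w_{i,1}+1$.
Give a subbundle $E'\subset E$ the induced flags, with graded dimensions $a_{i,j}$, and define its slope by
\[
	\mu_w(E')=\frac{\deg E'+\sum_{i,j}a_{i,j}w_{i,j}}{\mathrm{rank}\,E'}.
\]
The bundle $\cE$ is {\it stable} if $\mu_w(E')<\mu_w(E)$ for all proper non-zero $E'$.
Stable bundles are simple.
The following estimate is proved in Appendix \ref{App:Codim}.

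\begin{lem}\label{Lem:Codim}
Assume \eqref{Eq:Coprime}.
There are weights for which the non-stable locus in $\cP(\bm)$ has codimension at least one if $\Delta(\bm)\geq0$, and at least two if $\Delta(\bm)\geq3$.
\end{lem}

Now assume $\Delta(\bm)\geq0$.
Only finitely many walls $\mu_w(E')=\mu_w(E)$ meet a bounded set of weights.
Each of them is a proper affine subspace.
Indeed, the equation could hold identically only if $(a_{i,j},\deg E')$ were proportional to $(m_{i,j},d)$, which \eqref{Eq:Coprime} excludes.
We perturb the weights of Lemma \ref{Lem:Codim} slightly, so that they lie on no wall.
Stable bundles remain stable, and now every semistable bundle is stable.
Their moduli space $N$ is then a non-empty smooth projective variety of dimension $p$ \cite{MS,MY}.

For a sufficiently large integer $c$, the bundle $E(cp_1)$ is globally generated for all points of $N$.
A general choice of $n-1$ sections gives an exact sequence
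\[
	0\to\mathcal{O}_X(-cp_1)^{n-1}\to E\to L\bigl((n-1)cp_1\bigr)\to0.
\]
Hence $N$ is the image of an open subset of a flag bundle over the vector space of such extensions.
In particular, it is irreducible and unirational.
By Serre's theorem \cite{Ser}, a smooth projective unirational variety is simply connected.
We obtain

\begin{prop}\label{Prop:N}
If {\rm(P)} holds and $\Delta(\bm)\geq0$, then $N$ is non-empty and simply connected.
\end{prop}

\subsection{Connections on stable bundles}

A {\it parabolic connection} on $\cE$ is a connection $\nabla$ with logarithmic poles on $D$, whose trace is $\nabla_L$ and whose residues $R_i$ satisfy
\[
	(R_i-\theta_{i,j})F_{i,j-1}\subset F_{i,j}.
\]
Two exponents at the same point never differ by a non-zero integer.
Therefore Deligne's extension \cite{Del1} gives a bijection between the isomorphism classes of flagged tuples and those of pairs $(\cE,\nabla)$.
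It carries $C_i$ with its flag to $\exp(-2\pi\sqrt{-1}R_i)$ with the flag $F_{i,\bullet}$.
The exponents are constant and $R_i$ is a fixed polynomial in $C_i$, so both directions are compatible with holomorphic families.

Parabolic connections exist locally on $X$, and they form a torsor under $\mathrm{SEnd}_0\,\cE\otimes K_X(D)$.
If $\cE$ is simple, the first cohomology of this sheaf vanishes by \eqref{Eq:Serre}.
The global parabolic connections then form an affine space of dimension $p$.
Scalar automorphisms act trivially on it.
These affine spaces therefore form an algebraic affine bundle
\[
	\widetilde{U}\to N.
\]

The monodromy map $\widetilde{U}\to\widetilde{\cM}$ is holomorphic and injective, and both sides have dimension $2p$.
Hence it is an open embedding.
Its image consists of the points whose parabolic bundle is stable.
A holomorphic family of parabolic bundles is locally induced from an algebraic atlas of $\cP(\bm)$.
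Consequently the points of $\widetilde{\cM}$ whose bundle lies in a given closed substack form a closed analytic subset.
Together with Proposition \ref{Prop:N}, this gives

\begin{prop}\label{Prop:Open}
Assume {\rm(I)}, {\rm(P)} and $\Delta(\bm)\geq0$.
Then $\widetilde{U}$ is a non-empty simply connected open subset of $\widetilde{\cM}$, and its complement is a closed analytic subset.
\end{prop}

We also need connectedness.

\begin{lem}\label{Lem:Connected}
Let the classes be generic with $\Delta(\bm)\geq0$, and assume that $\widetilde{U}\cap\cM$ is not empty.
Then $\cM$ is connected.
\end{lem}

\begin{proof}
For generic classes, the variety $\cM_{GL}$ is connected whenever it is non-empty \cite{HLR,Let}.
By \eqref{Eq:GL}, the group $\Gamma$ permutes the components of $\cM$ transitively.
It acts by tensor product with flat line bundles of order dividing $n$, which preserves stability.
Hence it preserves $\widetilde{U}\cap\cM$.
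This set is a non-empty Zariski open subset of $\widetilde{U}$, so it is connected.
The component of $\cM$ containing it is fixed by $\Gamma$, and is thus the only one.
\end{proof}

\section{Semisimple classes}\label{Sec:Semisimple}

In this section, we prove Theorem \ref{Thm:Semisimple}.

\subsection{Non-negative defect}

Suppose that $\Delta(\bm)\geq0$, which is automatic for $g\geq1$.
We have $\cM=\widetilde{\cM}$, and it is connected by Lemma \ref{Lem:Connected}.
By Proposition \ref{Prop:Open}, the trivial group $\pi_1(\widetilde{U})$ surjects onto $\pi_1(\cM)$.
This proves the theorem in this case.

\subsection{Negative defect}

In this case $g=0$, and we lower the rank by middle convolution.
This operation need not preserve genericity or semisimplicity.
For that reason we work with flagged tuples and with the conditions (I) and (P).

Consider the star-shaped graph with central vertex $0$ and legs $[i,1],\ldots,[i,l_i-1]$.
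Denote its simple roots by $\varepsilon_v$, its symmetric form by $(\ ,\ )$ and its simple reflections by $s_v$.
We define a dimension vector $\alpha$ and a parameter $q$ by
\begin{equation}\label{Eq:Quiver}
	\alpha_0=n,\quad \alpha_{[i,j]}=\sum_{j'>j}m_{i,j'},\quad
	q_0=\prod_i\xi_{i,1}^{-1},\quad q_{[i,j]}=\frac{\xi_{i,j}}{\xi_{i,j+1}}.
\end{equation}
Writing $q^\beta=\prod_vq_v^{\beta_v}$, we have $q^\alpha=\prod_{i,j}\xi_{i,j}^{-m_{i,j}}$.
Thus (P) means that $q^{\alpha/e}\neq1$ for every $e>1$ dividing $\alpha$.

Let $\Lambda^q$ be the multiplicative preprojective algebra, and $\mathfrak{M}^q(\alpha)$ the affine moduli variety of its representations of dimension $\alpha$.
We recall three facts from \cite{CBS,Yam}.
\begin{enumerate}
\item[(a)]
A flagged tuple defines a representation of $\Lambda^q$ on the spaces of its flags, and an invariant subspace defines a subrepresentation.
Every simple representation with $\alpha_0>0$ arises in this way, from a flagged tuple which is unique up to conjugation.
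If $\xi_{i,1},\ldots,\xi_{i,l_i}$ are distinct for each $i$, then every representation of dimension $\alpha$ arises in this way, and it is simple exactly when the tuple is irreducible.
\item[(b)]
If $q_v\neq1$, there is an equivalence between the representations of $\Lambda^q$ and those of $\Lambda^{q'}$, where $(q')^{s_v\beta}=q^\beta$ for all $\beta$.
It acts on dimension vectors by $s_v$, and it induces an isomorphism $\mathfrak{M}^q(\alpha)\cong\mathfrak{M}^{q'}(s_v\alpha)$.
\item[(c)]
If $q_v=1$ and there is a simple representation of dimension $\alpha$, then $\alpha=\varepsilon_v$ or $(\alpha,\varepsilon_v)\leq0$.
\end{enumerate}

By (a), we have $\cM\cong\mathfrak{M}^q(\alpha)$, and all representations of dimension $\alpha$ are simple.
This variety is connected by \cite{HLR}, since $\cM=\cM_{GL}$ in genus zero.
Suppose that $\alpha$ is not a simple root and that $(\alpha,\varepsilon_v)>0$ for some $v$.
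Then $q_v\neq1$ by (c), so we can apply (b).
This decreases $\sum_v\alpha_v$.
It preserves the isomorphism class of the variety, the simplicity of all representations, and the condition (P).

After finitely many steps the process stops, and we denote the final data again by $(q,\alpha)$.
If $\alpha$ is a simple root, then $\cM$ is a point.
Otherwise $(\alpha,\varepsilon_v)\leq0$ for all $v$.
Define new lists $(\xi_{i,j},m_{i,j})$ by \eqref{Eq:Quiver}.
The inequalities on the legs give $m_{i,1}\geq m_{i,2}\geq\cdots\geq0$; in particular $n=\alpha_0>0$.
We discard the parts equal to zero.
The inequality at the central vertex reads
\[
	2n\leq\sum_i(n-m_{i,1}),
\]
so that $n\geq2$ and $\Delta(\bm)\geq0$.
Since $q^\alpha=1$, we can multiply the lists $(\xi_{i,j})_j$ by scalars with product $1$ to achieve $\prod_j\xi_{i,j}^{m_{i,j}}=1$ for each $i$.
This does not change $q$.

All representations of dimension $\alpha$ are simple.
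Hence (a) shows that the new lists satisfy (I), and that $\widetilde{\cM}\to\mathfrak{M}^q(\alpha)\cong\cM$ is a holomorphic bijection.
Both sides are manifolds, so it is biholomorphic.
In particular, $\widetilde{\cM}$ is connected.
Proposition \ref{Prop:Open} now shows that it is simply connected, and the proof of Theorem \ref{Thm:Semisimple} is complete.

\section{Classes with Jordan blocks}\label{Sec:Jordan}

In this section, we prove Theorem \ref{Thm:Jordan}.
We assume that the classes are generic and that $\Delta^*\geq3$; in particular $\Delta(\bm)\geq3$.
The set of square steps is denoted by $J$.

\subsection{Blocks of the residues}

For a Jordan step $(i,j)$, let
\[
	b_{i,j}:\gr_{i,j}\to\gr_{i,j+1}
\]
be the map induced by $R_i-\theta_{i,j}$.
A point of $\widetilde{U}$ lies in $\cM$ if and only if all $b_{i,j}$ are surjective.

For a set $S$ of Jordan steps, let $\cE_S$ be obtained from $\cE$ by forgetting the subspaces $F_{i,j}$ with $(i,j)\in S$.
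Let $N^0\subset N$ be the open set where $\cE_S$ is simple for all $S$ with $|S|\leq3$, and let $\widetilde{U}^0$ be its preimage in $\widetilde{U}$.
We apply Lemma \ref{Lem:Codim} to $\bm$ and to each such $\bm_S$.
The forgetful maps $\cP(\bm)\to\cP(\bm_S)$ are smooth, hence
\begin{equation}\label{Eq:Codim2}
	\text{the bundles not belonging to $N^0$ have codimension $\geq2$ in $\cP(\bm)$.}
\end{equation}
It follows that $N^0$ and $\widetilde{U}^0$ are simply connected.

Let $\cE\in N^0$ and $|S|\leq3$.
The quotient $\mathrm{SEnd}_0\,\cE/\mathrm{SEnd}_0\,\cE_S$ is supported on $D$, and it surjects onto
\[
	W_S=\bigoplus_{(i,j)\in S}\mathrm{Hom}(\gr_{i,j},\gr_{i,j+1}).
\]
Since $\cE_S$ is simple, \eqref{Eq:Serre} gives $H^1(\mathrm{SEnd}_0\,\cE_S\otimes K_X(D))=0$.
The long exact sequence of cohomology shows that the residue map from $H^0(\mathrm{SEnd}_0\,\cE\otimes K_X(D))$ to $W_S$ is onto.
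We obtain

\begin{lem}\label{Lem:Blocks}
Let $V$ be a fiber of $\widetilde{U}^0\to N^0$, and let $S$ consist of at most three Jordan steps.
Then the affine map $(b_{i,j})_{(i,j)\in S}:V\to W_S$ is surjective.
\end{lem}

If a Jordan step is not square, then $m_{i,j}>m_{i,j+1}$, and the locus where $b_{i,j}$ is not surjective has codimension at least two in each fiber.
If $(i,j)\in J$, this locus is the reduced irreducible divisor
\[
	H_{i,j}=\{\det b_{i,j}=0\}\subset\widetilde{U}^0.
\]
Here $\det b_{i,j}$ is a section of the line bundle $\det\gr_{i,j+1}\otimes(\det\gr_{i,j})^{-1}$.
This line bundle is defined on $N^0$, because the two ranks are equal.

In particular, the set $U^0=\widetilde{U}^0\cap\cM$ meets every fiber.
By Lemma \ref{Lem:Connected}, $\cM$ is non-empty and connected.
The complement of $U^0$ in $\cM$ is a closed analytic subset, so that
\begin{equation}\label{Eq:Onto}
	\pi_1(U^0)\to\pi_1(\cM)\quad\text{is surjective.}
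\end{equation}

\subsection{Commutativity}

Let $V$ be a fiber as above.
We show that $\pi_1(V\cap\cM)$ is abelian.
Subsets of codimension two can be ignored, so it suffices to consider the complement of the hypersurfaces $H_{i,j}\cap V$.
If $\dim V\leq1$, there is at most one of them by Lemma \ref{Lem:Blocks}, and the claim is clear.

Otherwise, embed $V$ in a projective space, and homogenize the maps $b_{i,j}$.
We regard the equation of the hyperplane at infinity as an additional block of size $1\times1$.
By Lemma \ref{Lem:Blocks}, any three blocks are jointly surjective linear maps.
The determinant hypersurface in a space of square matrices is smooth outside the matrices of corank at least two, which have codimension four.
Hence the union of our hypersurfaces and the hyperplane at infinity has the following property: outside a subset of codimension three in the projective space, it is either smooth or the union of two smooth transversal branches.

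A general plane therefore meets this union in a curve with only nodes.
By Zariski's hyperplane section theorem \cite{HL}, the fundamental group of the complement can be computed in that plane.
The complement of a nodal curve in the projective plane has an abelian fundamental group, by the theorem of Fulton and Deligne \cite{Ful,Del2}.
This proves the claim.

We next use a lemma of Nori \cite[Lemma 1.5]{Nor}.
Let $f:Y\to Y'$ be a morphism of smooth connected varieties with connected general fiber $F$.
If every fiber outside a subset of codimension two contains a point where $f$ is smooth, then $\pi_1(F)\to\pi_1(Y)\to\pi_1(Y')\to1$ is exact.
The morphism $U^0\to N^0$ is smooth and surjective with connected fibers, and $N^0$ is simply connected.
We obtain

\begin{prop}\label{Prop:Abelian}
The group $\pi_1(U^0)$ is abelian.
\end{prop}

Since $\widetilde{U}^0$ is simply connected, $\pi_1(U^0)$ is generated by the meridians $\gamma_{i,j}$ of the divisors $H_{i,j}$, where $(i,j)\in J$.

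\subsection{Relations}

Let $c=(c_{i,j})$ be integers with $\sum_jc_{i,j}=1$ for every $i$.
We construct a sphere in $N^0$ which yields a relation among the meridians.

Consider the bundle $\bigl(L\boxtimes\mathcal{O}(1)\bigr)\oplus\mathcal{O}^{n-1}$ on $X\times\mathbb{P}^1$.
It is a family of bundles on $X$ with determinant $L$, and it has degree one on $\{p_i\}\times\mathbb{P}^1$.
Complex vector bundles on the $2$-sphere are classified topologically by rank and degree.
Hence we can choose a $C^\infty$ flag of type $(m_{i,j})_j$ along $\{p_i\}\times\mathbb{P}^1$ such that $\gr_{i,j}$ has degree $c_{i,j}$.

Write an open substack of finite type in $\cP(\bm)$, containing this family and all the stable bundles, as $[Q/G]$.
Here $G$ is a general linear group and $Q$ is a smooth variety, namely a flag bundle over a locally closed subset of a Quot scheme.
Our family is a principal $G$-bundle $P\to S^2$ together with a $C^\infty$ section of $P\times^GQ$.
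By \eqref{Eq:Codim2}, the bundles not belonging to $N^0$ form a closed $G$-invariant subset of $Q$ of real codimension at least four.
By transversality, a small perturbation of the section avoids it.
This does not change the degrees of the $\gr_{i,j}$.

We obtain a map $S^2\to N^0$, which lifts to the affine bundle $\widetilde{U}^0$.
Its intersection number with $H_{i,j}$ is $c_{i,j+1}-c_{i,j}$.
Put it in general position, and remove small discs around the intersection points.
What remains gives the relation
\begin{equation}\label{Eq:Relation}
	\sum_{(i,j)\in J}(c_{i,j+1}-c_{i,j})\gamma_{i,j}=0
\end{equation}
in $H_1(U^0,\Z)=\pi_1(U^0)$.

Let $\Omega$ be the lattice of all integer vectors $c$, and $\Omega_0$ the sublattice where $\sum_jc_{i,j}$ is independent of $i$.
The vectors considered above generate $\Omega_0$, so \eqref{Eq:Relation} holds for all $c\in\Omega_0$.
The map
\[
	\partial:\Omega\to\Z^J,\quad (\partial c)_{i,j}=c_{i,j+1}-c_{i,j},
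\]
is surjective.
Its kernel consists of the vectors which are constant on each {\it run}, that is, on each maximal interval of indices $j$ joined by square steps.
Hence $\pi_1(U^0)$ is a quotient of
\[
	\Z^J/\partial\Omega_0\cong\Omega/(\Omega_0+\ker\partial).
\]

For a fixed eigenvalue, the lengths of the runs are the smallest size of a Jordan block and the differences between consecutive distinct sizes.
Thus $d_i$ is the greatest common divisor of the lengths of the runs at $p_i$.
Consider the surjection $\Omega\to\Z^k$ given by $c\mapsto(\sum_jc_{i,j})_i$.
The sublattice $\Omega_0$ is the preimage of $\Z(1,\ldots,1)$, and $\ker\partial$ has image $\bigoplus_id_i\Z$.
The last group is therefore isomorphic to $\Pi$.
In view of \eqref{Eq:Onto}, we arrive at

\begin{prop}\label{Prop:Upper}
The group $\pi_1(\cM)$ is a quotient of $\Pi$.
\end{prop}

\subsection{The lower bound}

The centralizer in $GL_n(\C)$ of an element of $\cC_i$ is connected.
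Its reductive part is a product of general linear groups, one for each eigenvalue and each size of a Jordan block.
On the factor belonging to the size $s$, the determinant of $GL_n(\C)$ restricts to the $s$-th power of the determinant.
Hence $\pi_1(GL_n(\C))=\Z$ surjects onto $\pi_1(\cC_i)$, with kernel $d_i\Z$.

The projections $Z\to\cC_i$ now give a homomorphism $\pi_1(Z)\to\bigoplus_i\Z/d_i$.
It sends the image of $\pi_1(PGL_n(\C))$ onto the subgroup generated by $(1,\ldots,1)$.
Since $Z\to\cM$ is a principal $PGL_n(\C)$-bundle, it induces a homomorphism
\[
	\psi:\pi_1(\cM)\to\Pi.
\]

We show that $\psi$ is surjective.
The complement of $\cC_i$ in $\widetilde{\cC}_i$ is the union of irreducible determinantal divisors $H'_{i,j}$, one for each square step at $p_i$, and of subsets of codimension at least two.
Since $\widetilde{\cC}_i$ is simply connected, the meridians of the $H'_{i,j}$ generate $\pi_1(\cC_i)$.

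Fix $(i,j)\in J$.
By Lemma \ref{Lem:Blocks}, there is a small disc in a fiber $V$ on which $\det b_{i,j}$ has one simple zero and all the other blocks are surjective.
Its monodromy is a disc in $\widetilde{Z}$.
The block induced by $C_i-\xi_{i,j}$ is a non-zero constant multiple of $b_{i,j}$ in suitable holomorphic frames.
Hence the projection of this disc to $\widetilde{\cC}_i$ meets $H'_{i,j}$ once and transversally, and otherwise lies in $\cC_i$.
Its projection to $\widetilde{\cC}_{i'}$ lies in $\cC_{i'}$ for every $i'\neq i$.
Thus $\psi(\gamma_{i,j})$ is the class of the meridian of $H'_{i,j}$ in the $i$-th summand.
These classes generate $\Pi$, so $\psi$ is surjective.

By Proposition \ref{Prop:Upper}, the order of $\pi_1(\cM)$ is at most that of $\Pi$.
Therefore $\psi$ is an isomorphism, and Theorem \ref{Thm:Jordan} is proved.

\appendix

\section{Codimension of the non-stable locus}\label{App:Codim}

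In this appendix, we prove Lemma \ref{Lem:Codim}, for the weights
\[
	w_{i,j}=\frac{1}{2n}\Bigl(\sum_{j'<j}m_{i,j'}-\sum_{j'>j}m_{i,j'}\Bigr).
\]
They increase with $j$, lie in the interval $(-\frac12,\frac12)$, and satisfy $\sum_jm_{i,j}w_{i,j}=0$.
In particular $\mu_w(E)=d/n$.
Tensor product with line bundles of degree zero preserves stability and acts transitively on the determinants.
We may therefore compute the codimension in the stack where only the degree is fixed.

\subsection{Euler characteristics}

Let $0\to E'\to E\to E''\to0$ be an exact sequence of bundles with the induced flags.
Denote the ranks of $E',E''$ by $r,s$, their degrees by $d',d''$, and their graded dimensions by $a_{i,j},b_{i,j}$.
Here $r,s>0$ and $a_{i,j}+b_{i,j}=m_{i,j}$.
The sheaf of homomorphisms $E'\to E''$ preserving the flags has Euler characteristic
\[
	\chi(E',E'')=(1-g)rs+rd''-sd'-\sum_i\sum_{j'<j}a_{i,j}b_{i,j'}.
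\]
The stack of all parabolic bundles has dimension $-\chi(E,E)$.
The stack of exact sequences with the given invariants has dimension
\[
	-\chi(E',E')-\chi(E'',E'')-\chi(E'',E')=-\chi(E,E)+\chi(E',E''),
\]
and it maps representably to the former.
Hence the bundles admitting such a subbundle have codimension at least $-\chi(E',E'')$.
On a substack of finite type, only finitely many invariants occur with $\mu_w(E')\geq\mu_w(E)$.
It remains to bound $-\chi(E',E'')$ from below for each of them.

A direct computation gives
\[
	-2\chi(E',E'')=\sigma+\tau,
\]
where
\[\begin{split}
	\sigma&=-\chi(E',E'')-\chi(E'',E')=(2g-2)rs+\sum_i\Bigl(rs-\sum_ja_{i,j}b_{i,j}\Bigr),\\
	\tau&=\chi(E'',E')-\chi(E',E'')=2nr\bigl(\mu_w(E')-\mu_w(E)\bigr)\geq0.
\end{split}\]
We call the invariants {\it proportional} if $a_{i,j}/m_{i,j}=r/n$ for all $i,j$.
In that case $\mu_w(E')=d'/r$, which differs from $d/n$ by \eqref{Eq:Coprime}.
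Therefore
\begin{equation}\label{Eq:Tau}
	\tau>0\quad\text{if the invariants are proportional.}
\end{equation}

\subsection{The estimate}

Set $M_i=\max_jm_{i,j}$ and $x_{i,j}=a_{i,j}/m_{i,j}$.
The function $x(1-x)$ is strictly concave, so
\[
	\sum_ja_{i,j}b_{i,j}\leq M_i\sum_jm_{i,j}x_{i,j}(1-x_{i,j})\leq M_i\frac{rs}{n},
\]
and the second inequality is strict unless $x_{i,j}=r/n$ for all $j$.
Summing over $i$, we obtain
\begin{equation}\label{Eq:Sigma}
	\sigma\geq\frac{rs}{n}\Delta(\bm),
\end{equation}
with strict inequality unless the invariants are proportional.
Combining \eqref{Eq:Tau} and \eqref{Eq:Sigma}, we have in all cases
\[
	-2\chi(E',E'')>\frac{rs}{n}\Delta(\bm).
\]

If $\Delta(\bm)\geq0$, this gives $-\chi(E',E'')\geq1$.
If $\Delta(\bm)\geq3$ and $n\geq3$, then $rs/n\geq2/3$, and it gives $-\chi(E',E'')\geq2$.

Finally, let $n=2$, and let $e$ be the number of points $p_i$ with $l_i=2$.
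Then $\Delta(\bm)=4g-4+e$ and $\sigma=2g-2+e$.
If $\Delta(\bm)\geq4$, the displayed inequality again gives $-\chi(E',E'')\geq2$.
If $\Delta(\bm)=3$, then $(g,e)$ is $(1,3)$ or $(0,7)$, so $\sigma\geq3$ and the same bound holds.
This proves Lemma \ref{Lem:Codim}.

\begin{thebibliography}{Del2}
\bibitem[BLR]{BLR} I. Biswas, S. Lawton and D. Ramras, Fundamental groups of character varieties: surfaces and tori, Math. Z. \textbf{281} (2015).
\bibitem[BY]{BY} H. U. Boden and K. Yokogawa, Moduli spaces of parabolic Higgs bundles and parabolic $K(D)$ pairs over smooth curves I, Internat. J. Math. \textbf{7} (1996).
\bibitem[CB]{CB} W. Crawley-Boevey, Indecomposable parabolic bundles and the existence of matrices in prescribed conjugacy class closures with product equal to the identity, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{100} (2004).
\bibitem[CBS]{CBS} W. Crawley-Boevey and P. Shaw, Multiplicative preprojective algebras, middle convolution and the Deligne--Simpson problem, Adv. Math. \textbf{201} (2006).
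\bibitem[Del1]{Del1} P. Deligne, \'Equations diff\'erentielles \`a points singuliers r\'eguliers, Lecture Notes in Math. \textbf{163}, Springer, 1970.
\bibitem[Del2]{Del2} P. Deligne, Le groupe fondamental du compl\'ement d'une courbe plane n'ayant que des points doubles ordinaires est ab\'elien, S\'eminaire Bourbaki, expos\'e 543 (1979/80).
\bibitem[Ful]{Ful} W. Fulton, On the fundamental group of the complement of a node curve, Ann. of Math. \textbf{111} (1980).
\bibitem[HL]{HL} H. A. Hamm and L\^e D. T., Un th\'eor\`eme de Zariski du type de Lefschetz, Ann. Sci. \'Ecole Norm. Sup. \textbf{6} (1973).
\bibitem[HLR]{HLR} T. Hausel, E. Letellier and F. Rodriguez-Villegas, Arithmetic harmonic analysis on character and quiver varieties II, Adv. Math. \textbf{234} (2013).
\bibitem[Kat]{Kat} N. M. Katz, Rigid Local Systems, Ann. of Math. Stud. \textbf{139}, Princeton University Press, 1996.
\bibitem[Kos]{Kos} V. P. Kostov, The Deligne--Simpson problem---a survey, J. Algebra \textbf{281} (2004).
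\bibitem[Let]{Let} E. Letellier, Character varieties with Zariski closures of $GL_n$-conjugacy classes at punctures, Selecta Math. \textbf{21} (2015).
\bibitem[MY]{MY} M. Maruyama and K. Yokogawa, Moduli of parabolic stable sheaves, Math. Ann. \textbf{293} (1992).
\bibitem[MS]{MS} V. B. Mehta and C. S. Seshadri, Moduli of vector bundles on curves with parabolic structures, Math. Ann. \textbf{248} (1980).
\bibitem[Mel]{Mel} A. Mellit, Poincar\'e polynomials of character varieties, Macdonald polynomials and affine Springer fibers, Ann. of Math. \textbf{192} (2020).
\bibitem[Nor]{Nor} M. V. Nori, Zariski's conjecture and related problems, Ann. Sci. \'Ecole Norm. Sup. \textbf{16} (1983).
\bibitem[Sch]{Sch} A. Schofield, General representations of quivers, Proc. London Math. Soc. \textbf{65} (1992).
\bibitem[Ser]{Ser} J.-P. Serre, On the fundamental group of a unirational variety, J. London Math. Soc. \textbf{34} (1959).
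\bibitem[Shu]{Shu} C. Shu, The irreducibility of tame character varieties, arXiv:2611.33976.
\bibitem[Soi]{Soi} A. Soibelman, The moduli stack of parabolic bundles over the projective line, quiver representations, and the Deligne--Simpson problem, arXiv:1310.1144.
\bibitem[Yam]{Yam} D. Yamakawa, Geometry of multiplicative preprojective algebra, Int. Math. Res. Pap. (2008).
\end{thebibliography}

\end{document}
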